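\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\dist}{\mathrm{dist}}
\newcommand{\depth}{\mathtt{depth}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\FTABFS}{\mbox{\tt FT-ABFS}}

\begin{document}

\title{Additive Fault Tolerant BFS Structures by Greedy Completion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A \emph{$(1,4)$ \FTABFS\ structure} for a graph $G$ and a source $s$ is a
subgraph $H$ that keeps all distances from $s$ within an additive error of $4$
when any single edge is deleted from both $G$ and $H$. Parter and Peleg proved
that every $n$-vertex unweighted undirected graph has a (poly-time
constructible) structure of this kind with $O(n^{4/3})$ edges. We give a short,
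self-contained proof of their theorem. The algorithm starts with a BFS tree and
a standard clustering, and adds a replacement path whenever the stretch
requirement is violated. Apart from $n^{4/3}$ edges that end long detours, each
added edge makes true, for the first time, its own member of a list of
$O(n^{4/3})$ distance inequalities. The same argument handles a vertex failure.
\end{abstract}

\section{Introduction}

\paragraph{Background and Motivation.}
A BFS tree provides shortest routes from a source to all other vertices, but
the loss of one edge disconnects it. It is natural to ask how many edges must be
added for good routes to survive. Let $G=(V,E)$ be an unweighted undirected
graph on $n$ vertices and let $s\in V$. A subgraph $H\subseteq G$ is an
\emph{$(\alpha,\beta)$ fault tolerant approximate BFS structure}
(\emph{\FTABFS\ structure}) if
\[
\dist(s,v,H\setminus F)\le\alpha\cdot\dist(s,v,G\setminus F)+\beta
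\]
for all $v\in V$ and all $F\subseteq E$ with $|F|\le1$.

Exact structures may need $\Theta(n^{3/2})$ edges \cite{PP13}, and $(1,3)$
structures may need $\Omega(n^{5/4})$ edges \cite{PP14}. The main technical
result of Parter and Peleg \cite[Thm.~4.1]{PP14} is that a $(1,4)$ structure
with $O(n^{4/3})$ edges can always be found in polynomial time. Their proof
cuts each tree path into three segments according to the least common ancestor
of a cluster. It then builds two specially tailored families of replacement
paths, maintains several invariants for them by induction, and runs a
path-buying procedure with costs and values.

We prove the same theorem (Sec.~\ref{sec:edge}) with one fixed tie-breaking
rule and a greedy algorithm whose correctness is immediate. The difficulty in
\cite{PP14} is that a path bought to connect two clusters under one failure
must remain usable under another. We make no attempt to ensure this, and
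measure distances between cluster centers with no edge deleted. If the
resulting route happens to use the failed edge, then the BFS tree contains a
surviving route that is \emph{shorter by two}. This saving pays for stepping
back from a cluster center to the path, and keeps the stretch at $4$.

\paragraph{Related work.}
The closest work is \cite{PP14}, and we know of no other proof of its $(1,4)$
bound. We retain three of its ideas: clustering the non-tree edges, treating
failures at distance more than $n^{2/3}$ through disjoint detours (an argument
originating in \cite{PP13}), and charging the other edges partly to pairs of
clusters and partly to a cluster and a nearby position on its tree path.
Clustering combined with path-buying is due to Baswana et al.\ \cite{BKMP10};
see also \cite{CGK13}. Knudsen \cite{K14} showed that, for ordinary $2$- and
$6$-additive spanners, path-buying can be replaced by simply adding a shortest
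path for each violated pair. Our algorithm follows his approach.

Bil\`o et al.\ \cite{BGLP14} used a greedy scan of violated vertex-edge pairs
to obtain multiplicative stretch $1+\epsilon$. They also showed that $O(n)$
extra edges turn any $(\alpha,\beta)$ spanner into an $(\alpha,\beta)$ \FTABFS\
structure. With known spanners, this gives additive stretch $6$ at size
$O(n^{4/3})$, but additive stretch $4$ only at size $\widetilde O(n^{7/5})$
\cite{C13,Greedy26}. That shortest paths between vertices below a failed tree
edge avoid this edge is well known (see, e.g., \cite{NPW03,BGLP14}).
Lemma~\ref{lem:subtree} is a quantitative form of this fact. The
multiplicative bounds of \cite{PP14} have been superseded
\cite{NPW03,BGLP14,BGLP16}, and we do not revisit them or the lower bounds.

Parter \cite{P14} remarks in a footnote that the $(1,4)$ construction can be
adapted to a vertex failure. Sec.~\ref{sec:vertex} proves this version, using
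heavy children in the BFS tree, a device applied to vertex failures in
\cite{BK13}.

\paragraph{Preliminaries.}
Graphs are simple. We discard the vertices unreachable from $s$, so $G$ is
connected. For a path or walk $P$, $|P|$ is its number of edges, $P[x,y]$ is
its part from $x$ to $y$, and $\circ$ denotes concatenation. Distances always
count edges.

To break ties, give the $k$th edge of $G$ the weight $1+2^{-k}$, for
$k=1,\dots,|E|$. Distinct edge sets have distinct weights, and the
perturbations sum to less than $1$. Hence two vertices connected in a subgraph
$G'$ are joined in $G'$ by a unique path of minimum weight, and this path is a
shortest one. Call it \emph{canonical} in $G'$. Uniqueness gives the following.

\begin{fact}\label{fc:canon}
A subpath of a canonical path of $G'$ is canonical in every subgraph of $G'$
that contains it.
\end{fact}

The canonical paths from $s$ in $G$ form a BFS tree $T_0$. Let $\pi(x,y)$ be
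the $x$--$y$ path in $T_0$, and let $\depth(x)=|\pi(s,x)|$. The depths of
adjacent vertices of $G$ differ by at most $1$. For an edge $e$, let
$\cS(e)=\{z\mid e\in\pi(s,z)\}$ be the set of vertices below $e$; it is empty
if $e\notin T_0$. The \emph{replacement path} $P_{v,e}$ is the canonical
$s$--$v$ path in $G\setminus\{e\}$, when one exists. By Fact~\ref{fc:canon},
\begin{equation}\label{eq:prefix}
P_{v,e}[s,z]=P_{z,e}\ \text{ for } z\in P_{v,e},
\qquad\text{and}\qquad
P_{z,e}=\pi(s,z)\ \text{ for } z\notin\cS(e).
\end{equation}

\section{Upper Bound for Additive Stretch $4$}

\subsection{Single edge fault}\label{sec:edge}

Our goal is the theorem of Parter and Peleg, in the following explicit form.

\begin{theorem}\label{thm:edge}
Given an $n$-vertex unweighted undirected graph $G$ and a source $s$, one can
compute deterministically, in polynomial time, a $(1,4)$ \FTABFS\ structure
with at most $10n^{4/3}+8n$ edges.
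\end{theorem}

\paragraph{Algorithm Description.}
The algorithm has two stages.

\begin{description}
\item[S1: Clustering.]
Initially all vertices are unclustered. While some vertex $c$ has at least
$n^{1/3}$ unclustered neighbors in $G\setminus T_0$, declare $c$ a
\emph{center}, and declare each such neighbor $z$ \emph{clustered}, with
$c(z)=c$. Let $H_0$ consist of $T_0$, the \emph{cluster edges} $(z,c(z))$, and
all edges that have an endpoint left unclustered.

\item[S2: Completion.]
Set $H=H_0$. Call a pair $(v,e)\in V\times E$ \emph{violated} if
\[
\dist(s,v,H\setminus\{e\})>\dist(s,v,G\setminus\{e\})+4 .
\]
While there is a violated pair, choose one with $|P_{v,e}|$ minimum and add
$P_{v,e}$ to $H$. We call this step the \emph{round} $(v,e)$.
\end{description}

\paragraph{Correctness.}
Every round adds an edge, so there are at most $|E|$ rounds. Each takes
polynomial time, as the weights have $O(|E|)$ bits. At termination no pair is
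violated and $T_0\subseteq H$, so $H$ is a $(1,4)$ \FTABFS\ structure.

\paragraph{Size analysis.}
Each center clusters at least $n^{1/3}$ new vertices, so there are at most
$n^{2/3}$ centers. After S1, every vertex has fewer than $n^{1/3}$ unclustered
neighbors in $G\setminus T_0$. Hence $|E(H_0)|\le n^{4/3}+2n$. Note also that
cluster edges are not in $T_0$, so they survive the failure of any tree edge.

Every other edge of $H$ is \emph{bought}, that is, added for the first time, in
a unique round $(v,e)$. Direct it along $P_{v,e}$ away from $s$, and call the
endpoint it enters its \emph{head}.

\begin{observation}\label{obs:head}
Let $z$ be the head of an edge bought in round $(v,e)$. Then this edge is the
last edge of $P_{z,e}$, and both $z$ and $v$ are clustered and lie in $\cS(e)$.
In particular, $e\in T_0$.
\end{observation}

\begin{proof}
The first assertion follows from (\ref{eq:prefix}). The edge is not in $H_0$,
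so $z$ is clustered and $P_{z,e}\ne\pi(s,z)$, whence $z\in\cS(e)$. The same
applies to $v$, because the last edge $(u,v)$ of $P_{v,e}$ is bought in this
round. Indeed, if it were already in $H$, then $(u,e)$ would be a violated pair
with a shorter replacement path.
\end{proof}

Let $L=\lceil n^{2/3}\rceil$. An edge with head $z$ bought in round $(v,e)$ is
\emph{near} if $e$ is among the last $L$ edges of $\pi(s,z)$, and \emph{far}
otherwise.

\begin{lemma}\label{lem:far}
There are at most $n^{4/3}$ far edges.
\end{lemma}

\begin{proof}
Fix $z$, and let $G_z$ be $G$ with all vertices of $\pi(s,z)$ other than $z$
deleted. Consider a far edge with head $z$, bought in a round with failed edge
$e$. It is the last edge of $P=P_{z,e}$. Let $b$ be the last vertex of $P$
before $z$ that lies on $\pi(s,z)$. If $e\notin\pi(b,z)$, then $\pi(b,z)$ and
$P[b,z]$ are both canonical in $G\setminus\{e\}$, so they coincide. This is
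impossible, as the far edge is not in $T_0$. Hence $e\in\pi(b,z)$, and
$|P[b,z]|\ge|\pi(b,z)|>L$.

Deleting $b$ from $P[b,z]$ leaves a path in $G_z$ that has at least $L$ edges
and ends with the far edge. It is canonical in $G_z$, since
$G_z\subseteq G\setminus\{e\}$. Two canonical paths of $G_z$ that end at $z$
and share another vertex have the same last edge. So the paths obtained from
distinct far edges with head $z$ meet only at $z$, and there are at most
$n/L\le n^{1/3}$ of them. Summing over $z$ proves the lemma.
\end{proof}

To count the near edges, we use the following property of BFS trees.

\begin{lemma}\label{lem:subtree}
Let $e=(p,r)\in T_0$, where $p$ is the parent of $r$, and let $z,v\in\cS(e)$.
Then $\pi(z,v)$ stays inside $\cS(e)$, and every $z$--$v$ walk $W$ in $G$
through $p$ satisfies $|\pi(z,v)|\le|W|-2$. In particular,
$\dist(z,v,G\setminus\{e\})=\dist(z,v,G)$.
\end{lemma}

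\begin{proof}
The set $\cS(e)$ is the vertex set of the subtree rooted at $r$, so it contains
$\pi(z,v)$. Each step of $W$ changes the depth by at most $1$, so
\begin{align*}
|W|&\ge\bigl(\depth(z)-\depth(p)\bigr)+\bigl(\depth(v)-\depth(p)\bigr)\\
&=|\pi(z,r)|+|\pi(r,v)|+2\ \ge\ |\pi(z,v)|+2 .
\end{align*}
Thus no shortest $z$--$v$ path in $G$ passes through $p$.
\end{proof}

For centers $c,c'$, a tree edge $e$ and an integer $k$, consider the following
two \emph{statements} about the growing graph $H$:
\[
A(c,e,k):\ \ \dist(s,c,H\setminus\{e\})\le k+1,
\qquad\quad
B(c,c',k):\ \ \dist(c,c',H)\le k+2 .
\]
Once true, a statement stays true. The next lemma is the heart of the proof.

\begin{lemma}\label{lem:progress}
Let $z$ be the head of an edge bought in round $(v,e)$, and put $P=P_{v,e}$,
$c=c(z)$, $c'=c(v)$, $\ell=|P[s,z]|$ and $\ell'=|P[z,v]|$. Both $A(c,e,\ell)$
and $B(c,c',\ell')$ are true after the round, and at least one of them is false
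before it.
\end{lemma}

\begin{proof}
After the round, the walks $P[s,z]\circ(z,c)$ and
$(c,z)\circ P[z,v]\circ(v,c')$ lie in $H\setminus\{e\}$ and witness the two
statements.

Suppose that both were true before the round. At that time there is an $s$--$c$
path $R$ in $H\setminus\{e\}$ with $|R|\le\ell+1$, and a $c$--$c'$ path $Q$ in
$H$ with $|Q|\le\ell'+2$. If $Q$ avoids $e$, take the walk
\[
R\circ Q\circ(c',v).
\]
If $Q$ uses $e$, apply Lemma~\ref{lem:subtree} to
$W=(z,c)\circ Q\circ(c',v)$. It shows that $\pi(z,v)$ avoids $e$ and that
$|\pi(z,v)|\le|W|-2=|Q|$. In this case take the walk
\[
R\circ(c,z)\circ\pi(z,v).
\]
Either way we obtain an $s$--$v$ walk in $H\setminus\{e\}$ of length at most
$|R|+|Q|+1\le|P|+4$. So $(v,e)$ was not violated, a contradiction.
\end{proof}

\begin{lemma}\label{lem:near}
There are at most $3(L+1)n^{2/3}+5n^{4/3}$ near edges.
\end{lemma}

\begin{proof}
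Label each near edge by one of its two statements in Lemma~\ref{lem:progress}
that turns from false to true in its round. Edges of different rounds receive
different labels, since a statement turns true only once. So do edges of the
same round, since each of $\ell$ and $\ell'$ determines the head. It remains to
count the possible labels.

Consider a label $A(c,e,\ell)$. There are at most $n^{2/3}$ choices for $c$. We
have $\depth(c)\le\depth(z)+1\le\ell+1$. As the statement was false, $e$ must
lie on $\pi(s,c)$. Since $e$ is among the last $L$ edges of $\pi(s,z)$ and
$\depth(c)\le\depth(z)+1$, it is among the last $L+1$ edges of $\pi(s,c)$.
Finally, $z$ and $c$ are adjacent in $G\setminus\{e\}$, so
$\ell=\dist(s,z,G\setminus\{e\})$ is within $1$ of
$\dist(s,c,G\setminus\{e\})$. This leaves at most $n^{2/3}\cdot(L+1)\cdot3$
labels.

Consider a label $B(c,c',\ell')$. There are at most $n^{4/3}$ choices for
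$(c,c')$. By Lemma~\ref{lem:subtree},
$\ell'=\dist(z,v,G\setminus\{e\})=\dist(z,v,G)$, which is within $2$ of
$\dist(c,c',G)$. This leaves at most $5n^{4/3}$ labels.
\end{proof}

Adding up the edges of $H_0$, the far edges and the near edges, and using
$L+1\le n^{2/3}+2$, we get
\[
|E(H)|\le(n^{4/3}+2n)+n^{4/3}+(8n^{4/3}+6n^{2/3})\le10n^{4/3}+8n .
\]
Theorem~\ref{thm:edge} follows.\qed

\subsection{Single vertex fault}\label{sec:vertex}

This subsection is not needed for Theorem~\ref{thm:edge}. It shows that the
argument above also yields the vertex version.

\begin{theorem}\label{thm:vertex}
Given an $n$-vertex unweighted undirected graph $G$ and a source $s$, one can
compute deterministically, in polynomial time, a subgraph $H$ with
$O(n^{4/3})$ edges such that
$\dist(s,v,H\setminus\{x\})\le\dist(s,v,G\setminus\{x\})+4$ for all $v\in V$
and $x\in V\setminus\{s,v\}$.
\end{theorem}

\begin{proof}
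Let $P_{v,x}$ be the canonical $s$--$v$ path in $G\setminus\{x\}$. For each
non-leaf $x$ of $T_0$, let $e_x$ be the edge from $x$ to a child with a largest
subtree. A proper ancestor $x$ of $z$ is \emph{light} for $z$ if
$z\notin\cS(e_x)$. When we walk from $z$ to $s$, the subtree size at least
doubles at each light ancestor, so $z$ has at most $\log_2n$ of them. For every
$z$ and every light ancestor $x\ne s$ of $z$, add to $H_0$ the last edge of
$P_{z,x}$, if this path exists. This costs at most $n\log_2n$ edges. Now run S2
with failed vertices in place of failed edges. Correctness and running time are
as before.

Let $z$ be the head of an edge bought in round $(v,x)$. As in
Observation~\ref{obs:head}, $v$ is such a head, $z$ is clustered, and the edge
is the last edge of $P_{z,x}$. It is not in $H_0$, so $x$ is a proper ancestor
of $z$ and is not light for $z$. Hence $z,v\in\cS(e_x)$. The only neighbor of
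$x$ in $\cS(e_x)$ is its child, which is joined to $x$ by a tree edge.
Therefore $c(z),c(v)\ne x$, and the cluster edges of $z$ and $v$ survive.

Define near and far edges with respect to $e_x$, and let $A(c,x,k)$ be the
statement $\dist(s,c,H\setminus\{x\})\le k+1$. We check the three lemmas that
involve bought edges, with $x$ deleted in place of $e$.
\begin{itemize}
\item In Lemma~\ref{lem:far}, the same contradiction shows $x\in\pi(b,z)$, and
hence $e_x\in\pi(b,z)$. Also $G_z\subseteq G\setminus\{x\}$. The rest is
unchanged.
\item In Lemma~\ref{lem:progress}, the two cases are that $Q$ avoids $x$ and
that $Q$ passes through $x$. In the second, Lemma~\ref{lem:subtree} applies
with $e=e_x$ and $p=x$, and $\pi(z,v)$ avoids $x$.
\item In Lemma~\ref{lem:near}, a label $A(c,x,\ell)$ has $x\in\pi(s,c)$ and
$1\le\depth(c)-\depth(x)\le L+1$, and $z$ and $c$ are adjacent in
$G\setminus\{x\}$. For a label $B(c,c',\ell')$, no shortest $z$--$v$ path in
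$G$ passes through $x$, so again $\ell'=\dist(z,v,G)$. Both counts are
unchanged.
\end{itemize}
Thus $|E(H)|\le10n^{4/3}+8n+n\log_2n$.
\end{proof}

\end{document}
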